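\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\KL}{\mathrm{D}}

\title{Streaming Parameterized Matching in Additive Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming parameterized matching we must decide, after every arrival,
whether the last $m$ symbols equal a given pattern up to a one-to-one
relabelling. For an alphabet of size $\sigma$, Jalsenius, Porat and Sach
solved this problem with high probability in constant time per symbol and
$O(\sigma\log m)$ words. We reduce the space to $O(\sigma+\log m)$ words with
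the same time and error guarantees. A second, slower algorithm needs only
$O(\sigma\log\sigma+\log m\log n)$ bits on a stream of length $n$. We also
show that error probability $1/n$ requires
$\Omega(\sigma\log\sigma+\sqrt{\log m}\,\log n)$ bits, provided that
$\max(\sigma,\log^2n)\leq m\leq n/2$. The space complexity is therefore
$\Theta(\sigma\log\sigma)$ bits once $\sigma\geq\log^2 n$. The second term of
the lower bound holds even for exact matching over a binary alphabet.
\end{abstract}

\section{Introduction}

Two strings match in the \emph{parameterized} sense if one can be obtained
from the other by renaming its symbols injectively. Thus \texttt{xyxzz}
matches \texttt{cacbb} but does not match \texttt{cacaa}. We study the task of
finding such matches in a stream, where each alignment has to be answered as
soon as its last symbol is seen and there is no room to keep either the
pattern or the current window.

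An algorithm for this task has two jobs. It must follow partial matches at
$\log m$ different scales, and it must remember how recently each of the
$\sigma$ symbols was seen. The best known space bound is the product of the
costs of these two jobs. We show that their sum is enough, and that neither
job can be done for free.

\subsection{Background}

Porat and Porat~\cite{PP} showed that exact matches of a pattern of length $m$
can be found in a stream using $O(\log m)$ words. Erg\"un, Jowhari and
Sa\u{g}lam~\cite{EJS} simplified the method, and Breslauer and
Galil~\cite{BG} brought the time per symbol down to a constant. Jalsenius,
Porat and Sach~\cite{JPS} extended this line of work to parameterized
matching. Their main theorem gives constant worst-case time per symbol and
$O(\sigma\log m)$ words, and they prove a lower bound of $\Omega(\sigma)$
bits. To our knowledge neither bound has been improved since.

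Little is known about lower bounds even for exact matching. Clifford,
Jalsenius, Porat and Sach~\cite{CJPS} draw attention to the gap between
$\Omega(\log m)$ and $O(\log^2m)$ bits. We are not aware of an earlier result
that rules out, for unrestricted algorithms, a solution in a constant number
of words.

\subsection{Problem definition and related work}

The pattern $P$ has length $m\geq2$ and the text $T$ has length $n\geq m$.
Both are over $\Sigma=\{0,\dots,\sigma-1\}$, where $\sigma\geq2$. Strings are
indexed from zero, $S[i..j)$ stands for $S[i]\cdots S[j-1]$, and logarithms
are binary. Two strings $S,S'$ of equal length \emph{p-match} if
$S'[j]=f(S[j])$ for all $j$ and some injective $f$. By \emph{time $i$} we mean
the moment at which $T[0..i)$ has arrived. At each time $i\geq m$ we must
report whether $P$ p-matches $T[i-m..i)$.

The model is that of~\cite{JPS}. We use a word RAM with $\Theta(\log n)$-bit
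words, and a symbol fits in a word. The pattern is preprocessed offline and
then discarded. Everything that is retained about it counts towards the space.

Parameterized matching is due to Baker~\cite{Baker}, who also introduced the
\emph{predecessor string}. Here $\pred(S)[j]$ is the distance from $j$ back to
the previous occurrence of the symbol $S[j]$, or $0$ if there is none. Two
strings p-match if and only if their predecessor strings are equal. Amir,
Farach and Muthukrishnan~\cite{AFM} adapted the Knuth--Morris--Pratt algorithm
to this setting.

Small-space algorithms are also known when both strings stay available in
read-only memory. In that model Ideguchi et al.~\cite{IHYS} use
$O(\sigma+\log m)$ extra words, and Shinohara and Yoshinaka~\cite{SY} have
recently reduced this to $O(\sigma)$. Both algorithms take $O(\sigma n+m)$
time and reread the pattern and the text, so they do not apply to streams. The
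combinatorics of parameterized periods is developed in~\cite{IHYS,HNI}.

\subsection{Our new results}

Our main theorem improves the space bound of~\cite[Theorem~1]{JPS} by a factor
of $\Theta(\min(\sigma,\log m))$ and keeps its other guarantees.

\begin{theorem}\label{thm:main}
For every constant $c$ there is a randomised algorithm for streaming
parameterized matching that uses $O(\sigma+\log m)$ words and $O(1)$
worst-case time per symbol. With probability at least $1-1/n^c$ all of its
answers are correct.
\end{theorem}

This algorithm spends a constant number of words on each alphabet symbol. If
more time is allowed, $O(\log\sigma)$ bits per alphabet symbol suffice.

\begin{theorem}\label{thm:compact}
With the same error guarantee, streaming parameterized matching can be solved
in $O(\sigma\log\sigma+\log m\log n)$ bits and $O(\sigma+\log m)$ worst-case
time per symbol.
\end{theorem}

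The following lower bound is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $\max(\sigma,\log^2n)\leq m\leq n/2$. An algorithm for streaming
parameterized matching that errs with probability at most $1/n$ at each
alignment uses
\[
  \Omega\bigl(\sigma\log\sigma+\sqrt{\log m}\,\log n\bigr)
\]
bits. The bound $\Omega(\sqrt{\log m}\,\log n)$ also holds for exact matching
over a binary alphabet.
\end{theorem}

In this range of parameters, Theorem~\ref{thm:compact} has optimal space
whenever $\sigma\log\sigma\geq\log m\log n$. Theorem~\ref{thm:main} has
optimal time and space whenever $\sigma=n^{\Omega(1)}$. Moreover, the
$O(\sigma)$ words of the read-only model cannot be achieved in a stream for
constant $\sigma$. We leave two questions open. For small alphabets a gap of
$O(\sqrt{\log m})$ remains between the upper and lower bounds, and we do not
know whether the space of Theorem~\ref{thm:compact} can be combined with
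constant time.

Our improvement carries over to general alphabets in which some symbols are
\emph{fixed}. A relabelling must then map each fixed symbol to itself, and the
other, \emph{variable}, symbols to variable symbols. We assume that the type
of a symbol can be recognised in constant time. The next statement, proved in
Appendix~\ref{app:general}, replaces the $O(|\Pi|\log m)$ words
of~\cite[Theorem~3]{JPS}.

\begin{corollary}\label{cor:general}
Let $\Pi$ be the set of variable symbols in the pattern and let $k=|\Pi|+4$.
Over any text alphabet the problem can be solved in $O(|\Pi|+\log m)$ words
and $O(\sqrt{\log k/\log\log k})$ worst-case time per symbol, with the error
guarantee of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Fingerprints}\label{sec:fp}

We use the fingerprints of Karp and Rabin~\cite{KR}. Fix a sufficiently large
prime $q=\Theta(n^{c+3})$ and draw $r$ uniformly from $\{1,\dots,q-1\}$. For a
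string $S$ of integers in $[0,q)$ let $\phi(S)=\sum_jS[j]r^j \bmod q$. All
fingerprint arithmetic is modulo $q$. Two different strings of the same length
at most $m$ have equal fingerprints with probability at most $m/(q-1)$.

For a stream $Y$ of integers, the \emph{signature} of time $i$ is the pair
$(F(i),r^i)$, where $F(i)=\phi(Y[0..i))$. It can be maintained in constant
time per arrival, and for $i\leq i'$ we have
\begin{equation}\label{eq:fp}
  F(i')=F(i)+r^i\,\phi(Y[i..i')).
\end{equation}
We use this identity in two ways. Given the signatures of $i$ and $i'$, we can
test whether $Y[i..i')$ equals a string $S$ for which $\phi(S)$ is stored.
Conversely, if $Y[i..i')=S$ is known, we can compute the signature of $i'$
from that of $i$ using $\phi(S)$ and $r^{|S|}$.

We analyse each algorithm in its \emph{ideal run}, where every fingerprint
test is replaced by a comparison of the underlying strings. The comparisons
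made in this run do not depend on $r$, and there are $O(n\log m)$ of them. By
a union bound the real run agrees with the ideal one with probability at least
$1-1/n^c$. All storage is allocated in advance. If a collision causes an
overflow or an invalid access, the algorithm answers ``no'' from then on.
Hence the time and space bounds hold for every $r$.

\section{Overview, key properties and notation}\label{sec:overview}

Write $P_L=P[0..L)$, $p=\pred(P)$ and $t=\pred(T)$. We call $x$ an
\emph{occurrence} of $P_L$ if $P_L$ p-matches $T[x..x+L)$, and we say that
this occurrence \emph{ends} at time $x+L$. A position $j$ of the pattern is
\emph{new} if $p_j=0$. There are at most $\sigma$ new positions, and
$N[\alpha,\beta)$ denotes the number of them in $[\alpha,\beta)$. Baker's
characterisation gives the following \emph{extension rule}. An occurrence $x$
of $P_j$ is an occurrence of $P_{j+1}$ if and only if
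\begin{equation}\label{eq:ext}
  \begin{cases}
    t_{x+j}=p_j & \text{when $j$ is not new,}\\
    t_{x+j}\notin[1,j] & \text{when $j$ is new.}
  \end{cases}
\end{equation}

The algorithm of~\cite{JPS} extends matches through prefixes of doubling
length, and pays $O(\sigma)$ words at every level for two reasons. First, it
keeps the text positions whose predecessor values may have to be erased from a
fingerprint. Second, it lists the matches that do not fall into an arithmetic
progression.

We avoid the first cost by placing a checkpoint after every new position, as
well as at the powers of two. Between checkpoints, rule~\eqref{eq:ext} asks
for plain equality with $t$, so nothing has to be erased. Golan, Kopelowitz
and Porat~\cite{GKP} cut a pattern at its wildcards in a similar way, with a
queue of candidates for each piece. For the second cost we show that irregular
matches of $P_L$ can be charged to new positions close to $L$. Each new
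position is then charged only a constant amount in total.

\subsection{The structure of parameterized matches}

An integer $d\in[1,L]$ is a \emph{shift} of $P_L$ if $P[0..L-d)$ p-matches
$P[d..L)$. The smallest shift is the \emph{p-period} $\rho_L$. Some facts
follow directly from the definition. The value $\rho_L$ is non-decreasing in
$L$. If $d$ is a shift, then a substring of $P_L$ p-matches its translates by
multiples of $d$ inside $P_L$, so multiples of $d$ up to $L$ are shifts. If
two occurrences of $P_L$ are at distance $d\leq L$, then $d$ is a shift. In
particular, occurrences of $P_L$ are at least $\rho_L$ apart.

The first lemma is essentially in~\cite{JPS}. The second is a local form of
the structural lemma of that paper, with the alphabet size replaced by a count
of nearby new positions. Both are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:shift}
Let $d$ be a shift of $P_L$ and let $d\leq j<L$. Then $p_{j-d}=p_j$ if
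$p_j\leq j-d$, and $p_{j-d}=0$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:structure}
Let $1\leq L\leq m$.
\begin{enumerate}
\item[(a)] If $N[L/2,L)=0$, then two consecutive occurrences of $P_L$ are
  either exactly $\rho_L$ apart or more than $L/4$ apart.
\item[(b)] If $N[L/2,L)>0$, then $L/\rho_L\leq4N[L/4,L)$.
\end{enumerate}
\end{lemma}

\subsection{Deamortisation}

Let $\Delta=\sigma+\lceil\log m\rceil$. There will be $O(\Delta)$ checkpoints,
and many of them may need attention at the same arrival. Following~\cite{JPS},
we first find a prefix whose p-period is large, so that its occurrences are
more than $\Delta$ apart. During any $\Delta$ arrivals each checkpoint is then
reached by at most one occurrence, and one sweep over the checkpoints deals
with all of them. To find the first prefix we use the following result as a
black box.

\begin{lemma}[{\cite[Theorem~4]{JPS}}]\label{lem:det}
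For a pattern with p-period $\rho$, and pattern and text over
$\{0,\dots,\sigma-1\}$, streaming parameterized matching can be solved
deterministically in $O(\sigma+\rho)$ words and $O(1)$ worst-case time per
symbol.
\end{lemma}

\section{The main algorithm}\label{sec:main}

If $\rho_m\leq\Delta$, then Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:det}. Otherwise let $m_0$ be the smallest length with
$\rho_{m_0}>\Delta$, and put $m'=\max(m_0,m-3\Delta)$. Occurrences of
$P_{m_0}$, and hence of every longer prefix, are more than $\Delta$ apart.

As in~\cite{JPS}, the work is shared between three processes. Process~A finds
$P_{m_0}$, Process~B extends its occurrences to $P_{m'}$, and Process~C
extends those to $P$. Process~B is omitted if $m'=m_0$. We compute each $t_i$
in constant time from an array holding the latest position of every symbol. A
circular buffer keeps the last $4\Delta$ values of $t$ and the last $4\Delta$
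signatures of the stream $t$.

\subsection{Process A (finding matches with $P_{m_0}$)}

The prefix $P_{m_0-1}$ has p-period at most $\Delta$, so Lemma~\ref{lem:det}
finds its occurrences in $O(\Delta)$ words. One application
of~\eqref{eq:ext} at the next arrival decides whether such an occurrence
extends to $P_{m_0}$. Thus every occurrence of $P_{m_0}$ is reported at the
time it ends.

\subsection{Process B (finding matches with $P_{m'}$)}

The \emph{checkpoints} $m_0=L_0<L_1<\dots<L_\ell=m'$ consist of $m_0$, $m'$,
the powers of two between them, and the numbers $j+1$ for all new
$j\in[m_0,m')$. By construction $\ell=O(\Delta)$ and $L_{k+1}\leq2L_k$, and no
position in $[L_k,L_{k+1}-1)$ is new.

For each $k<\ell$ we keep a first-in first-out queue $Q_k$ of occurrences of
$P_{L_k}$. An entry consists of the occurrence $x$ and the signature of time
$x+L_k$. By~\eqref{eq:ext}, this $x$ is an occurrence of $P_{L_{k+1}}$ if and
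only if
\begin{equation}\label{eq:test}
  t[x+L_k..x+L_{k+1}-1)=p[L_k..L_{k+1}-1)
\end{equation}
and~\eqref{eq:ext} holds for $j=L_{k+1}-1$. To test this we store the
fingerprint of the right-hand side of~\eqref{eq:test} and the value
$p_{L_{k+1}-1}$.

\paragraph{Sweeps.}
Sweep $b=1,2,\dots$ is responsible for the times in
$I_b=((b-1)\Delta,b\Delta]$. Its work is spread evenly over the $\Delta$
arrivals that follow time $b\Delta$. If Process~A reported an occurrence
during $I_b$, the sweep first appends it to $Q_0$. It then does the following
for $k=0,\dots,\ell-1$ in this order.
\begin{enumerate}
\item If $Q_k$ is non-empty and its first entry $x$ has
  $x+L_{k+1}\leq b\Delta$, remove that entry and test whether $x$ is an
  occurrence of $P_{L_{k+1}}$.
\item If the test succeeds, append $x$ with the signature of time $x+L_{k+1}$
  to $Q_{k+1}$. For $k+1=\ell$, pass $x$ to Process~C instead.
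\end{enumerate}

\paragraph{Storing the queues.}
Call $k$ \emph{regular} if $N[L_k/2,L_k)=0$. If $k$ is not regular, or if
$\rho_{L_k}>L_k/4$, the entries of $Q_k$ are stored explicitly. Otherwise put
$L=L_k$ and $\rho=\rho_L$, and divide the queue into maximal runs
$x,x+\rho,x+2\rho,\dots$. For each run we store only its first entry and its
length.

Appending an entry either lengthens the last run or starts a new one. When the
first entry $x$ of a run is removed, we need the signature belonging to
$x+\rho$. Since $x+\rho$ is an occurrence of $P_L$ and no position in
$[L-\rho,L)$ is new, we have
\[
  t[x+L..x+L+\rho)=p[L-\rho..L).
\]
The signature therefore follows from~\eqref{eq:fp} and the stored values
$\phi(p[L-\rho..L))$ and $r^\rho$. Every queue operation takes constant time.

\subsection{Process C (finding matches with $P$)}

This process stores $p[m'..m)$, which has at most $3\Delta$ entries, and
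applies~\eqref{eq:ext} directly. It holds at most four occurrences at once,
because they are more than $\Delta$ apart. If $m'=m_0$, it receives each
occurrence without delay and extends it by one symbol per arrival.

Otherwise $m'=m-3\Delta$. We show below that an occurrence $x$ of $P_{m'}$ is
received by time $x+m-\Delta$. At time $x+m-\Delta+i$, for $i=1,\dots,\Delta$,
the process tests the three offsets $j\in[m'+3i-3,\,m'+3i)$. The required
values of $t$ have arrived, since $m'+3i\leq m-\Delta+i$, and they are still
in the buffer. The last test takes place at time $x+m$, when the answer is
due.

\subsection{Correctness, time and space analysis}

\begin{lemma}\label{lem:invariant}
After sweep $b$, the queue $Q_k$ holds exactly the occurrences $x$ of
$P_{L_k}$ with $x+L_k\leq b\Delta<x+L_{k+1}$, in increasing order. Every
occurrence $x$ of $P_{m'}$ with $x+m'\leq b\Delta$, and nothing else, has been
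passed to Process~C.
\end{lemma}

\begin{proof}
We use induction on $b$, and within a sweep on $k$. When sweep $b$ reaches
$Q_k$, the occurrence of $P_{L_k}$ that ends in $I_b$ has been appended, if
there is one. Any entry that must now leave $Q_k$ has $x+L_{k+1}\in I_b$.
Entries are more than $\Delta$ apart, so there is at most one such entry, and
it is at the front. Apart from the entry itself, its test needs only data from
times at least $(b-1)\Delta$, and these are in the buffer. Every occurrence of
$P_{L_{k+1}}$ is an occurrence of $P_{L_k}$. Hence the test passes on exactly
the occurrence of $P_{L_{k+1}}$ that ends in $I_b$, if there is one.
\end{proof}

An occurrence with $x+m'\in I_b$ thus reaches Process~C by time
$(b+1)\Delta<x+m'+2\Delta=x+m-\Delta$, as required.

\begin{lemma}\label{lem:space}
The queues fit in preallocated arrays of $O(\Delta)$ words in total.
\end{lemma}

\begin{proof}
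Let $h_k=L_{k+1}-L_k$, so that $h_k\leq L_k$. Between sweeps, $Q_k$ holds all
occurrences of $P_{L_k}$ in an interval of $h_k$ positions. A sweep adds at
most one entry. If $k$ is regular, Lemma~\ref{lem:structure}(a) shows that
successive stored items, whether runs or explicit entries, are more than
$L_k/4$ apart. So $O(1)$ words suffice.

If $k$ is not regular, Lemma~\ref{lem:structure}(b) bounds the number of
entries by
\[
  2+\frac{h_k}{\rho_{L_k}}\;\leq\;2+4\,\frac{h_k}{L_k}\,N[L_k/4,L_k).
\]
A new position $j$ is counted in $N[L_k/4,L_k)$ only if $j<L_k\leq4j$. For
these $k$ the intervals $[L_k,L_{k+1})$ are disjoint and lie in $[j,8j)$, so
the values $h_k/L_k$ sum to at most $7j/j=7$. The total capacity needed is
therefore $O(\ell)+28\sigma=O(\Delta)$ items.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The ideal run is correct by Lemma~\ref{lem:invariant} and the descriptions of
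Processes A and~C. The error bound follows from Section~\ref{sec:fp}. A sweep
takes $O(\ell)=O(\Delta)$ operations, spread over $\Delta$ arrivals, and
everything else takes constant time per arrival. The queues take $O(\Delta)$
words by Lemma~\ref{lem:space}. So do Processes A and~C, the buffer, the array
of latest positions and the constants stored for the checkpoints.
\end{proof}

\section{The compact matching algorithm}\label{sec:compact}

We now prove Theorem~\ref{thm:compact}. We can no longer afford to store
$\sigma$ positions of either string, so we replace predecessor values by
move-to-front ranks~\cite{BSTW}. A similar encoding underlies the
parameterized index of Ganguly, Shah and Thankachan~\cite{GST}.

The \emph{rank} of position $j$ in a string $S$ is the number of distinct
symbols in $S[j-d..j)$ if $d=\pred(S)[j]>0$, and is $\infty$ otherwise.
Equivalently, it is the place of $S[j]$ in the list of the symbols of
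$S[0..j)$, ordered from most to least recent. Let $a_j$ and $u_i$ be the ranks
in $P$ and $T$. By maintaining the list for $T$ we obtain each $u_i$ in
$O(\sigma)$ time and $O(\sigma\log\sigma)$ bits.

Let $z_j$ be the number of distinct symbols in $P_j$. If $x$ is an occurrence
of $P_j$, then the first $z_j$ entries of the text list at time $x+j$ are the
relabelled entries of the list for $P_j$, in the same order. Hence $x$ is an
occurrence of $P_{j+1}$ if and only if
\begin{equation}\label{eq:rank}
  \min(u_{x+j},z_j+1)=\min(a_j,z_j+1).
\end{equation}

The algorithm has one level for every power of two $L<m$. Level $L$ receives
the occurrences of $P_L$ as they end and reports the occurrences of $P_{L'}$
as they end, where $L'=\min(2L,m)$. Every position is an occurrence of $P_1$.
At each arrival the levels are run in increasing order. We will show that
level $L$ needs
\begin{equation}\label{eq:level}
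  O(\log n+H_L\log\sigma)\text{ bits and }O(1+H_L)\text{ time per arrival,}
\end{equation}
where $H_L=16N[L/4,L/2)$. Since $\sum_LH_L\leq16\sigma$, this proves the
theorem.

\paragraph{Following a single occurrence.}
An occurrence $x$ of a prefix $P_J$ can be extended to $P_{L'}$ using $O(1)$
words and constant time per arrival. Start a counter at $z=z_J$. When a rank
$u$ arrives, append $\min(u,z+1)$ to a fingerprint, and then increment $z$ if
$u>z$. At time $x+L'$ compare the result with the stored fingerprint of
$(\min(a_j,z_j+1))_{J\leq j<L'}$. As long as the two sequences agree, the
counter equals $z_j$. So by~\eqref{eq:rank} they are equal exactly when $x$ is
an occurrence of $P_{L'}$.

If $\rho_L>L/16$, we follow every occurrence of $P_L$ in this way, and only
$O(1)$ are in progress at once. Otherwise let $M$ be the largest length in
$[L,L']$ with $\rho_M\leq L/16$. It is enough to find the occurrences of
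$P_M$. Indeed, if $M<L'$, one application of~\eqref{eq:rank} extends them to
$P_{M+1}$. That prefix has p-period greater than $L/16$, so its occurrences
can be followed individually. From now on we assume $M>L$, and we note that
$L\geq16$.

\paragraph{Clipping the ranks.}
Put $\theta=z_{L/2}$. A position of $P$ or $T$ is \emph{high} if its rank
exceeds $\theta$. Define the clipped ranks $\bar a_j=\min(a_j,\theta+1)$ and
$\bar u_i=\min(u_i,\theta+1)$. For $j\geq L/2$ we have $z_j\geq\theta$,
so~\eqref{eq:rank} implies $\bar u_{x+j}=\bar a_j$. If in addition $j$ is not
high, the two conditions are equivalent. An occurrence $x$ of $P_L$ is
therefore an occurrence of $P_M$ if and only if
\begin{enumerate}
\item[(i)] $\bar u[x+L..x+M)=\bar a[L..M)$, and
\item[(ii)] equation~\eqref{eq:rank} holds for every high $j\in[L,M)$.
\end{enumerate}
The next lemma, proved in Section~\ref{sec:proofs}, shows that condition~(ii)
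is small.

\begin{lemma}\label{lem:high}
At most $H_L$ positions of $P$ in $[L/2,M)$ are high.
\end{lemma}

Let $h\leq H_L$ be the number of high positions in $[L,M)$. If (i) holds, then
at time $x+M$ these positions are aligned, in order, with the last $h$ high
positions of the text. We can thus check~(ii) in $O(h)$ time from the $h$
pairs $(a_j,z_j)$ and a circular buffer of the last $h$ high ranks of the
text. Neither list contains positions, so in packed form they take
$O(h\log\sigma)$ bits.

\paragraph{Storing the pending occurrences.}
To check (i) we maintain the signature of the stream $\bar u$. At time $x+M$
we need to know whether $x$ was an occurrence of $P_L$ and, if so, the
signature of time $x+L$. Divide the text positions into blocks of length
$L/4$. Since $M-L\leq L$, only $O(1)$ blocks are relevant at any time. For
each of them we store its first occurrence $x_0$ of $P_L$ and the signature of
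time $x_0+L$.

Let $V=\bar a[L/2..L)$, let $g$ be the shortest ordinary period of $V$, and
let $R$ be the suffix of $V$ of length $g$. Suppose $x=x_0+d$ is another
occurrence in the block. Then $V$ appears in $\bar u$ at both $x_0+L/2$ and
$x+L/2$, so $d$ is a period of $V$. As $g\leq d<|V|/2$, the theorem of Fine
and Wilf~\cite{FW} gives $g\mid d$. It follows that
\[
  \bar u[x_0+L..x+L)=R^{d/g}.
\]
Starting at time $x_0+M$, we advance the stored signature over one copy of $R$
after every $g$ arrivals, using~\eqref{eq:fp}. At time $x+M$ it is then the
signature of time $x+L$.

It remains to record which positions of the block are occurrences. If
$[L/2,L)$ contains no high position, then it contains no new position. By
Lemma~\ref{lem:structure}(a) the occurrences in the block then form a
progression with difference $\rho_L$, and we store their number. Otherwise,
since $V$ has period $g$, there are at least $\lfloor L/(2g)\rfloor$ high
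positions in $[L/2,L)$. The occurrences lie among $x_0,x_0+g,x_0+2g,\dots$,
and the number of these positions in the block is at most
\[
  \lceil L/(4g)\rceil\leq\lfloor L/(2g)\rfloor\leq H_L
\]
by Lemma~\ref{lem:high}. In this case we mark the occurrences in a bit vector.
This establishes~\eqref{eq:level} and completes the proof of
Theorem~\ref{thm:compact}.

\section{The proofs of Lemmas~\ref{lem:shift}, \ref{lem:structure}
and~\ref{lem:high}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:shift}}]
The strings $P[0..L-d)$ and $P[d..L)$ have the same predecessor string. Its
entry at $j-d$ is $p_{j-d}$ when computed from the first. When computed from
the second it is $p_j$ if $p_j\leq j-d$, and $0$ otherwise.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:structure}}]
Write $\rho=\rho_L$.

(a) Let $x$ and $x+d$ be occurrences with $0<d\leq L/4$. Then $d$ is a shift,
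so $\rho\leq d$. It suffices to show that $x+\rho$ is an occurrence. Put
$e=\lceil L/2\rceil$ and $U=p[e..L)$, so that $|U|\geq2d$. As $U$ contains no
zero, Lemma~\ref{lem:shift} shows that $\rho$ is an ordinary period of $U$,
and~\eqref{eq:ext} shows that $U$ appears in $t$ at both $x+e$ and $x+d+e$.
These two copies overlap in at least $d\geq\rho$ positions. Hence
$t[x+e..x+d+L)$ has period $\rho$.

Now $T[x+\rho..x+L)$ p-matches $P[\rho..L)$, so $x+\rho$ is an occurrence of
$P_{L-\rho}$. For $j\in[L-\rho,L)$ we have $j\geq e$, and therefore
$t_{x+\rho+j}=t_{x+j}=p_j>0$. By~\eqref{eq:ext}, $x+\rho$ is an occurrence of
$P_L$.

(b) Let $j\in[L/2,L)$ be new. By Lemma~\ref{lem:shift}, all non-negative terms
of the sequence $j,j-\rho,j-2\rho,\dots$ are new. At least
$\lfloor L/(4\rho)\rfloor+1>L/(4\rho)$ of them lie in $[L/4,L)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:high}}]
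Write $\rho=\rho_M$, so that $\rho\leq L/16$. A substring of $P_M$ of length
at most $L/2-\rho$ can be translated by a multiple of $\rho$ to start in
$[0,\rho)$. It therefore p-matches a substring of $P_{L/2}$ and contains at
most $\theta$ distinct symbols. Consequently every high position $j\in[L/2,M)$
has $p_j=0$ or $p_j>L/2-\rho$.

For such a $j$, Lemma~\ref{lem:shift} shows that every position
$j'\leq L/2-\rho$ with $j'\equiv j\pmod\rho$ is new. At least
$L/(4\rho)-2\geq L/(8\rho)$ of these positions lie in $[L/4,L/2)$. On the
other hand, a residue class modulo $\rho$ has at most $2L/\rho$ members in
$[L/2,M)$. So within every residue class, the number of high positions in
$[L/2,M)$ is at most $16$ times the number of new positions in $[L/4,L/2)$.
Summing over the classes proves the lemma.
\end{proof}

\appendix

\section{Space lower bounds}\label{app:lower}

We prove the two terms of Theorem~\ref{thm:lower} separately, assuming that
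$n$ is sufficiently large. Suppose that the algorithm holds $s$ bits after
preprocessing and between arrivals. We give it free access to the current time
and to an unlimited random string. All texts below have length at most
$2m\leq n$ and can be padded to length $n$.

\subsection{The alphabet term}

Let $k=\lfloor\sigma/2\rfloor$. The pattern consists of $k$ distinct symbols
followed by $m-k$ copies of one further symbol. Feed the algorithm a uniformly
random permutation $\pi$ of $\{0,\dots,k-1\}$ and let $B$ be the resulting
state. For $a\in\{0,\dots,k-1\}$ and $i\in\{1,\dots,k\}$, consider the
continuation
\[
  k,\;k+1,\;\dots,\;k+i-2,\quad a,\quad
  \underbrace{2k-1,\;\dots,\;2k-1}_{m-k},
\]
whose first part has $i-1$ symbols. The final window consists of the last
$k-i$ symbols of $\pi$ followed by this continuation. It p-matches $P$ if and
only if $a$ is among the first $i$ symbols of $\pi$.

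By binary search on $i$, the position of any given $a$ in $\pi$ can be
recovered from $B$ and the random string. The search fails with probability at
most $\lceil\log k\rceil/n$, since the queries along the correct search path
depend only on $\pi$ and $a$. By Fano's inequality, the position of $a$ has
conditional entropy at most $1+\lceil\log k\rceil^2/n=O(1)$. Summing over $a$
gives $s\geq\log k!-O(k)$. This is $\Omega(\sigma\log\sigma)$ unless $\sigma$
is bounded by a constant, in which case the other term dominates.

\subsection{The pattern length term}

Here the argument has two stages. First we find a range of scales about which
the preprocessed pattern says little. Within that range we then find one scale
about which the state after a text prefix says little. The technique is in the
spirit of round elimination~\cite{MNSW} and of small-error bounds for
augmented indexing~\cite{JW}.

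\paragraph{The instances.}
Set
\[
  d=\bigl\lfloor\sqrt{(\log m)/2}\bigr\rfloor,\qquad K=d^2,\qquad
  \lambda=\bigl\lfloor\log\bigl(n/(2K)\bigr)\bigr\rfloor=\Theta(\log n).
\]
For $W=(W_1,\dots,W_K)$ with $W_j\in\{0,1\}^\lambda$, define the Zimin words
\[
  Z_0(W)=\text{the empty string},\qquad Z_j(W)=Z_{j-1}(W)\,W_j\,Z_{j-1}(W).
\]
Then $Z_j(W)$ is both a prefix and a suffix of $Z_K(W)$, and its length is
$n_j=(2^j-1)\lambda$. Since $2^K\lambda\leq\sqrt m\log n\leq m$, we have
$n_K\leq m-2$. Let $P(W)$ be $Z_K(W)$ padded to length $m$ with $011\cdots1$.

For a second tuple $X$ and $1\leq j\leq K$, the instance $(W,X,j)$ has pattern
$P(W)$, and its text is $Z_K(X)$ followed by $P(W)[n_j..m)$. The final window
is $Z_j(X)\,P(W)[n_j..m)$. The padding forces any relabelling to fix both $0$
and $1$. Hence, for exact and parameterized matching alike, the correct final
answer is ``yes'' if and only if $X_{\leq j}=W_{\leq j}$.

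Let $\mu_j$ be the uniform distribution on the pairs $(W,X)$ with
$W_{\leq j}=X_{\leq j}$. Let $E_j$ be the set of pairs for which the final
answer on $(W,X,j)$ is wrong. By averaging we can fix the random string so
that
\begin{equation}\label{eq:errors}
  \sum_{j=1}^K\bigl(\mu_j(E_j)+\mu_{j-1}(E_j)\bigr)\leq 2K/n\leq2^{-\lambda}.
\end{equation}
The state after preprocessing is now a function $A=A(W)$. The state after
$Z_K(X)$ is a function $B=B(A,X)$. The final answer is determined by $B$, $W$
and $j$.

\paragraph{Choosing a scale.}
Let $W$ be uniform. Since $I(A;W)\leq s$, the chain rule gives some
$b\in\{0,d,\dots,K-d\}$ with
\[
  I(A;W_{b+1},\dots,W_{b+d}\mid W_{\leq b})\leq s/d.
\]
Let $X$ agree with $W$ in the first $b+d$ coordinates, and let its remaining
coordinates be uniform and independent of $W$. Then $X$ is uniform, and
\begin{equation}\label{eq:first}
  I(A;X\mid X_{\leq i})\leq I(A;X\mid X_{\leq b})\leq s/d
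  \qquad\text{for }b\leq i\leq b+d.
\end{equation}
Let $B=B(A,X)$. As $B$ has $s$ bits, a second use of the chain rule gives some
$j\in\{b+1,\dots,b+d\}$ with
\begin{equation}\label{eq:second}
  I(B;X_j\mid A,X_{<j})\leq s/d.
\end{equation}

\paragraph{Two instances with the same answer.}
Using fresh, independent randomness, draw
\begin{itemize}
\item $W'$ from the conditional distribution of $W$ given $(A,X_{\leq j})$,
  and
\item $X'$ from the conditional distribution of $X$ given $(A,B,X_{<j})$.
\end{itemize}
The pair $(A,W')$ is distributed as $(A,W)$, and $(A,X')$ as $(A,X)$. In
particular $W'$ and $X'$ are uniform. With probability one,
\[
  A(W')=A,\qquad B(A,X')=B,\qquad W'_{\leq j}=X_{\leq j},\qquad
  X'_{<j}=X_{<j}.
\]
So the algorithm gives the same final answer on $(W',X,j)$ and $(W',X',j)$.
The first is a yes-instance, and the second is a no-instance unless
$X'_j=W'_j$. Let $E^*$ be the union of $E_j$ with the set of pairs that agree
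in coordinate $j$. We conclude that
\begin{equation}\label{eq:one}
  \Pr[(W',X)\in E_j]+\Pr[(W',X')\in E^*]\geq1.
\end{equation}
By~\eqref{eq:errors}, both $\mu_j(E_j)$ and $\mu_{j-1}(E^*)$ are at most
$2^{1-\lambda}$.

\paragraph{Changing the measure.}
Let $\nu$ and $\nu'$ be the distributions of $(W',X)$ and $(W',X')$, and let
$\KL$ denote relative entropy. Under $\nu$ the two tuples are uniform and
share their first $j$ coordinates. The same is true under $\mu_j$, where they
are also independent given those coordinates. Hence, by data processing
and~\eqref{eq:first},
\[
  \KL(\nu\,\|\,\mu_j)=I(W';X\mid X_{\leq j})\leq I(A;X\mid X_{\leq j})\leq s/d.
\]
In the same way, using~\eqref{eq:first} and~\eqref{eq:second},
\begin{align*}
  \KL(\nu'\,\|\,\mu_{j-1})
  &=I(W';X'\mid X_{<j})\;\leq\;I(A,X_j;X'\mid X_{<j})\\
  &=I(A;X'\mid X_{<j})+I(X_j;X'\mid A,X_{<j})\\
  &\leq I(A;X\mid X_{<j})+I(X_j;B\mid A,X_{<j})\;\leq\;2s/d.
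\end{align*}
For any distributions $\xi,\mu$ and any event $E$, data processing also gives
$\xi(E)\log(1/\mu(E))\leq\KL(\xi\,\|\,\mu)+1$. Applying this to both terms
of~\eqref{eq:one} yields
\[
  \lambda-1\leq(s/d+1)+(2s/d+1).
\]
Therefore $s\geq d(\lambda-3)/3=\Omega(\sqrt{\log m}\,\log n)$, which
completes the proof of Theorem~\ref{thm:lower}.

\section{Proof of Corollary~\ref{cor:general} (general alphabets)}
\label{app:general}

We use the reductions of~\cite{AFM} and~\cite[Appendix~C]{JPS}, and check that
they add only $O(|\Pi|+\log m)$ words. A window matches $P$ if and only if two
conditions hold.
\begin{enumerate}
\item The two strings are equal after every variable symbol is replaced by one
  common marker.
\item The two strings p-match after every fixed symbol is replaced by one
  common new symbol.
\end{enumerate}
The first condition is exact matching. The algorithm of~\cite{BG} tests it in
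$O(\log m)$ words and constant time per symbol, with polynomially small error.

For the second, the modified pattern has fewer than $k$ distinct symbols, and
we rename them into $\{0,\dots,k-1\}$ during preprocessing. For the modified
text we keep the $k$ most recently seen distinct symbols in a list ordered by
recency, each with a different name from $\{0,\dots,k-1\}$. An arriving symbol
that is not in the list takes an unused name if there is one. Otherwise it
evicts the least recent symbol and takes its name. The list is indexed by the
deterministic dictionary of~\cite{AT}, which uses $O(k)$ words and
$O(\sqrt{\log k/\log\log k})$ worst-case time per operation. We run the
algorithm of Theorem~\ref{thm:main} on the stream of names.

Consider a window with at most $k$ distinct symbols. Once a symbol has
appeared in the window, it is not evicted before the window ends. So the
window is renamed consistently and injectively, and the answer is unchanged. A
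window with more than $k$ distinct symbols has a prefix with exactly $k$, and
therefore receives $k$ distinct names. It matches the pattern neither before
nor after the renaming. Running both algorithms with error probability at most
$1/n^{c+1}$ proves the corollary.

\end{document}
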